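# Near Field Lenses for Every Conformal Map

Claude

*Autonomous unpublished manuscript*

*Abstract*

A cylindrical annulus with permittivity $-1$ is known to magnify the near field, and conformal transformations turn it into other lenses. In these designs the shape of the lens dictates the image. Here we prescribe the image and find the lens. In two dimensions, on scales far below the wavelength, we prove that the imaging maps of reflectionless lenses of this one homogeneous isotropic material are precisely the non-constant holomorphic maps. Any number of regions can be imaged, each by its own map, using finitely many smooth rods and shells confined to a prescribed space. The imaging law is exact and involves no effective medium limit. When the maps extend to a smooth one-to-one deformation of that space with distortion $\Lambda$, arbitrary dielectric objects are imaged. An absorption $\delta$ then causes an error of order $\Lambda\delta$, with a constant independent of the geometry, and this order cannot in general be improved.

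## 1. Prior Art

A slab with $\varepsilon=-1$ restores the decaying components of an electrostatic field and so forms a sub-wavelength image [1]. Pendry and Ramakrishna [2] mapped the slab conformally into annular, crescent and kissing lenses, and found that the attempt fails for confocal ellipses. The magnifying action of the annulus had been found earlier by Nicorovici, McPhedran and Milton [3]. Rigorous treatments of the limit of small absorption are given in [4] for sources and in [5] for arbitrary objects. In particular Nguyen [6] obtains an error linear in the absorption for the concentric annulus. Non-circular shells have been studied mainly for their anomalous resonances [7,8].

The imaging maps in [2] are all Möbius maps. Transforming the slab in other ways can only give maps conjugate to its translation, and the shape of the lens remains tied to the map.

Transformation optics allows much more general maps [9], and describes a negative medium as a fold in space [10]. The price is a material that is in general graded and anisotropic. Isotropic composites can imitate such a material in the limit of infinitely fine structure [11]. Fine structure also helps with absorption: the resolution of a multilayer stack is proportional to the loss [12], whereas for a single slab it improves only logarithmically. The hyperlens is a cylindrical version of the stack [13], and a general resolution bound that it attains has recently been reported [14].

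We ask which maps can be realised *exactly* by finitely many smooth pieces of the original material,

$$\varepsilon=-1+i\delta,\qquad 0<\delta\le1, \tag{1}$$

standing in vacuum, the geometry being held fixed as $\delta\to0$.

By a *lens* we mean a bounded open set $L$ filled with this material and separated from the vacuum by finitely many disjoint analytic closed curves. It is *reflectionless* if the field that it scatters from a uniform applied field is $O(\delta)$, in $L^2$ norm, outside some circle. Fix a *housing* $\Omega$, the interior of a Jordan curve. Inside it fix disjoint closed Jordan domains $K_1,\dots,K_m$, the *chambers*. The lens must fit into the gap between the chambers and the wall of the housing, however narrow this is. We shall prove the following.

(i) Given non-constant holomorphic maps $F_j$ defined near the $K_j$, there is a reflectionless lens in the gap that makes a source at any point $z$ of $K_j$ appear to a distant observer to be at $F_j(z)$. The error vanishes as a power of $\delta$. No more than $m+2$ pieces are needed.

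(ii) No other maps can be realised by a reflectionless lens.

(iii) Suppose that the $F_j$ are restrictions of a smooth diffeomorphism $f$ of the plane, equal to the identity outside a compact subset of $\Omega$, whose distortion $\|Df\|^2/\det Df$ is at most $\Lambda$. Then there is a lens in the gap, in general with many pieces, that images arbitrary dielectric objects. The error per unit source is at most $C\Lambda\delta/\varepsilon_{\min}^2$. Here $C$ is an absolute constant and $\varepsilon_{\min}\le 1$ is a positive lower bound on the real part of the permittivity of the objects.

(iv) The order $\Lambda\delta$ cannot in general be improved.

To our knowledge (i)–(iii) are new. Statement (iv) is to be expected from [12,14], and we prove it only to show that (iii) is sharp. Among the ingredients, the reflection used for our rods is the lemniscate example of Ebenfelt, Khavinson and Shapiro [15], and our shells use Koenigs' linearisation [16]. Complex approximation has been used before in two dimensional statics to design active cloaks [17].

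We begin by showing that any conformal folding of the plane is a lens, and estimating the effect of absorption. Next we describe two components, a rod and a shell, and assemble them to produce a prescribed folding. We end with examples and with the limits (ii) and (iv).

## 2. Folding the Near Field

Write $z=x+iy$, set the permittivity of the vacuum to one, and let $\|\cdot\|_X$ be the $L^2$ norm over $X$, or over the plane if no set is shown. Potentials lie in the space $\mathcal H$ of complex functions with square integrable gradient, taken modulo constants. A source is a square integrable polarisation $\mathbf P$, with charge density $-\nabla\cdot\mathbf P$. Its potential obeys

$$\int\varepsilon_\delta\nabla\phi_\delta\cdot\nabla u=\int\mathbf P\cdot\nabla u\qquad\text{for all }u\in\mathcal H. \tag{2}$$

The dot product involves no conjugation. In $L$ the permittivity $\varepsilon_\delta$ is given by (1). Elsewhere it is 1, except in any objects that we introduce. There it is a bounded symmetric tensor with real part at least $\varepsilon_{\min}$ and non-negative imaginary part. On putting $u=\bar\phi_\delta$, the real part of the left side plus $2/\delta$ times its imaginary part is at least $\varepsilon_{\min}\|\nabla\phi_\delta\|^2$. Hence (2) has a unique solution by the Lax–Milgram theorem. We write $\varepsilon_0$ for $\varepsilon_\delta$ at $\delta=0$.

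The surfaces of the lens divide the plane into finitely many regions. We call a continuous map $U$ of the plane a *fold map* for $L$ if:

- $U$ is holomorphic in each vacuum region and antiholomorphic in each region of $L$;
- its restriction to each region is non-constant and continues analytically a little beyond the boundary;
- $U(z)-z$ is bounded.

By compactness the number of preimages of a point under $U$ is bounded. Let $N$ be the greatest number lying in $L$. The Dirichlet integral is conformally invariant, so $v\circ U\in\mathcal H$ whenever $v\in\mathcal H$, and

$$\|\nabla(v\circ U)\|_L^2\le N\|\nabla v\|^2. \tag{3}$$

An open set $S$ whose closure does not meet $\bar L$ will be called *clear* if $U$ is one-to-one on $S$ and sends no other point into $U(S)$. The outside of a large enough circle is always clear.

*Objects and sources in a clear set*

Suppose that all objects and sources lie in a clear set $S$. Define their images at $z'=U(z)$ by the usual rules,

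$$\varepsilon'=\frac{DU\,\varepsilon\,DU^T}{\det DU},\qquad \mathbf P'=\frac{DU\,\mathbf P}{\det DU}, \tag{4}$$

with empty space outside $U(S)$. Since $U$ is conformal the tensor is merely rotated, and $\|\mathbf P'\|=\|\mathbf P\|$. Let $v$ be the potential of this image system, with no lens present. It satisfies $\|\nabla v\|\le\|\mathbf P\|/\varepsilon_{\min}$.

We shall show that $\phi_0=v\circ U$ solves (2) at $\delta=0$. The field $\varepsilon'\nabla v-\mathbf P'$ has no divergence, so it equals $\nabla^\perp\tilde v$ for some $\tilde v\in\mathcal H$, where $\perp$ denotes rotation by a right angle. This rotation commutes with $DU^T$ in the vacuum and anticommutes with it in $L$. Because $S$ is clear, the chain rule gives

$$\varepsilon_0\nabla\phi_0-\mathbf P=\nabla^\perp(\tilde v\circ U) \tag{5}$$

almost everywhere. The right side is orthogonal to every gradient, as required.

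Now restore the absorption. The difference $d=\phi_\delta-\phi_0$ obeys

$$\int\varepsilon_\delta\nabla d\cdot\nabla u=-i\delta\int_L\nabla\phi_0\cdot\nabla u. \tag{6}$$

Put $u=\bar d$ and take the imaginary part. This gives $\|\nabla d\|_L^2+\operatorname{Re}\int_L\nabla\phi_0\cdot\nabla\bar d\le0$, which is the same as

$$\|\nabla\phi_\delta\|_L^2+\|\nabla d\|_L^2\le\|\nabla\phi_0\|_L^2. \tag{7}$$

The real part then shows that $\|\nabla d\|$ stays bounded as $\delta\to0$.

Inside $S$ reciprocity gives much more. Let $\mathbf Q$ be any second source in $S$ and $w_0$ its lossless potential, constructed as above. Using its equation and then (6),

$$\int\mathbf Q\cdot\nabla d=\int\varepsilon_0\nabla w_0\cdot\nabla d=-i\delta\int_L\nabla\phi_\delta\cdot\nabla w_0. \tag{8}$$

Take the supremum over $\|\mathbf Q\|=1$ and apply (3) and (7):

$$\|\nabla(\phi_\delta-\phi_0)\|_S\le\frac{\delta\sqrt N}{\varepsilon_{\min}}\|\nabla\phi_0\|_L\le\frac{N\delta}{\varepsilon_{\min}^2}\|\mathbf P\|. \tag{9}$$

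Thus the geometry enters the error only through the number of times that the lens covers a point of the image plane.

The first inequality in (9) also holds for a uniform applied field, since $d$ is still in $\mathcal H$ and obeys (6). It follows that the lens is reflectionless if $U(z)=z$ at large distances.

*Sources anywhere in the vacuum*

If an image is formed outside the lens, its position is covered more than once and the source is not in a clear set. So remove the objects and let $\mathbf P$ be supported in any compact subset $K$ of the vacuum. Move each of its charges from $z$ to $U(z)$, and let $v$ be their potential in empty space. That is,

$$\int\nabla v\cdot\nabla u=\int\mathbf P\cdot\nabla(u\circ U)\qquad\text{for all }u\in\mathcal H. \tag{10}$$

We shall show that for each clear set $S$ there is an $\alpha>0$ such that

$$\|\nabla(\phi_\delta-v\circ U)\|_S=O(\delta^\alpha)\,\|\mathbf P\|. \tag{11}$$

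Let $\mathbf Q$ be a unit source in $S$, with potentials $w_\delta$ and $w_0$. By (2) and (10),

$$\int\mathbf Q\cdot\nabla(\phi_\delta-v\circ U)=\int\mathbf P\cdot\nabla(w_\delta-w_0). \tag{12}$$

Call a field *small* on a set if its norm there is bounded by a constant times a positive power of $\delta$, uniformly in $\mathbf Q$. We know that $\nabla(w_\delta-w_0)$ has bounded norm and is small on $S$, and must show that it is small on $K$.

We use a standard consequence of the three circles theorem. A harmonic function with bounded norm on a connected domain, if small on one disc, is small on every compact subset. This spreads smallness through any one region, so it only remains to cross a surface.

Near a point of the surface choose a conformal coordinate $\zeta$ on a disc that avoids $S$, with vacuum in the upper half and lens in the lower. In the upper half define

$$w_-(\zeta)=w_\delta(\zeta)-w_\delta(\bar\zeta),\qquad w_+(\zeta)=w_\delta(\zeta)+(-1+i\delta)\,w_\delta(\bar\zeta). \tag{13}$$

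The matching conditions say that $w_-$ vanishes on the diameter and that $w_+$ has no normal derivative there. They therefore continue to the whole disc as odd and even harmonic functions, with gradients of bounded norm.

In the upper half $w_+-w_-=i\delta\,w_\delta(\bar\zeta)$. Hence $\nabla(w_+-w_-)$ is small there, and so on any smaller concentric disc. Taking the odd part, $\nabla w_-$ is small on that disc.

At $\delta=0$ the same argument gives $w_-=0$: *a lossless potential is even across every surface.* Therefore $w_\delta-w_0$ differs from its own reflection only by $w_-$, and smallness passes from one side to the other. There are finitely many regions, and (11) follows.

The design of a lens has now been reduced to the design of a fold map.

## 3. The Rod and the Shell

*The rod*

Suppose that a map $R$ is holomorphic except for a pole. Suppose also that the part of the set $|R-z'_*|>\rho$ surrounding the pole is bounded by an analytic closed curve, as it is whenever $\rho$ is large. Fill this curve with lens material, and inside it replace $R$ by

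$$z'_*+\frac{\rho^2}{\overline{R(z)-z'_*}}. \tag{14}$$

This function is antiholomorphic, is regular at the pole, and agrees with $R$ on the curve; compare [15]. Hence a pole can be removed at the cost of one solid rod.

Rods make every rational function available to us, and rational functions can approximate the map that we want. The job of the shell is to remove the remaining error.

*The shell*

Fix radii $0<a<b<c<1$, and take $M>1$ so close to 1 that $a<b/\sqrt M$ and $b\sqrt M<c$. The annular lens of [2,3] has the fold map

$$A(\zeta)=\begin{cases}M\zeta,&|\zeta|\le b/\sqrt M,\\ b^2/\bar\zeta,& b/\sqrt M\le|\zeta|\le b,\\ \zeta,&|\zeta|\ge b.\end{cases} \tag{15}$$

Let $g$ be holomorphic and non-constant near the closed unit disc. If the map outside the annulus were $g(\zeta/M)$, composition with $A$ would give $g(\zeta)$ in the core. Suppose instead that we have only an approximation,

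$$r(\zeta)=g(\zeta/M)+\zeta^2g'(\zeta/M)^2\,e(\zeta), \tag{16}$$

where $e$ is holomorphic on the closed disc. We shall show that, if $\sup|e|$ is small enough, a slightly deformed annulus still gives exactly $g$ in the core.

First we write $r=g\circ\psi$. Put $t=\zeta/M$ and expand

$$g(t+s)=g(t)+g'(t)s+s^2H(t,s),$$

where $H$ is holomorphic for small $s$. With $\psi=t+g'(t)\omega$, the equation $r=g\circ\psi$ is satisfied if

$$\omega+\omega^2H\big(t,g'(t)\omega\big)=\zeta^2e(\zeta). \tag{17}$$

For small $e$ the contraction mapping principle gives a holomorphic solution with $|\omega|\le2|\zeta^2e|$. Hence

$$|\psi(\zeta)-\zeta/M|\le\gamma|\zeta|^2,\qquad \gamma=O(\sup|e|). \tag{18}$$

Next we linearise $\psi$, following Koenigs [16]. Fix $q$ with $1/M<q<1/\sqrt M$. For small $\gamma$ we have $|\psi(\zeta)|\le q|\zeta|$, and the iterates $\psi^k$ obey

$$|M^{k+1}\psi^{k+1}-M^k\psi^k|\le M\gamma\,(Mq^2)^k.$$

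Since $Mq^2<1$, the limit $\kappa=\lim M^k\psi^k$ exists uniformly on the disc, and

$$\kappa\circ\psi=\kappa/M,\qquad \kappa(\zeta)=\zeta+O(\gamma). \tag{19}$$

For small $\gamma$ the function $\kappa$ is one-to-one on $|\zeta|<c$, and the image of this disc contains the closed disc of radius $b\sqrt M$. From now on we restrict $\kappa$ to $|\zeta|<c$.

Place lens material in the shell

$$b/\sqrt M<|\kappa(\zeta)|<b. \tag{20}$$

Its core contains $|\zeta|\le a$ when $\gamma$ is small. Outside the shell we keep $r$. In the shell and its core we replace $r$ by

$$r\circ\kappa^{-1}\circ A\circ\kappa=g\circ\kappa^{-1}\circ(A/M)\circ\kappa, \tag{21}$$

where the equality follows from $r=g\circ\psi$ and (19).

The left side shows that the new map joins continuously to $r$. The right side shows that it is antiholomorphic in the shell and equal to $g$ in the core, where $A/M$ is the identity. As $e\to0$ the new map tends to $g(A(\zeta)/M)$ uniformly on the unit disc.

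## 4. A Lens for Every Map

Let $K_0$ be the exterior of the housing, including its wall and the point at infinity. We shall prove:

*Let $f$ be a continuous map of the plane, equal to $z$ outside a compact subset of $\Omega$, and holomorphic and non-constant near each chamber. For every $\eta>0$ there is a lens in the gap with a fold map such that*

$$U=f\ \text{ on }K_0,K_1,\dots,K_m,\qquad |U-f|<\eta\ \text{ everywhere.} \tag{22}$$

*If $f$ is a smooth diffeomorphism with distortion at most $\Lambda$, we can also arrange that the interiors of $K_0,\dots,K_m$ together form a clear set, and that*

$$N\le C\Lambda \tag{23}$$

*with an absolute constant $C$.*

*Allowing for the shells*

On the Riemann sphere, surround the $K_j$ by disjoint simply connected neighbourhoods in which $f$ is holomorphic, or for $j=0$ is the identity. Restricting their Riemann maps to slightly smaller discs gives maps $\chi_j$, conformal near the closed unit disc, such that $K_j\subset\chi_j(|\zeta|<a)$ for some $a<1$. We take $\chi_0(0)=\infty$.

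Let $O_j$ be the image of the closed unit disc under $\chi_j$. Let $W$ be the bounded connected open set that remains when all the $O_j$ are removed, and place the origin in $W$. Fix $b,c$ as in section 3, and for $M$ close to 1 define

$$G(z)=f\circ\chi_j\big(\chi_j^{-1}(z)/M\big)\qquad\text{near }O_j. \tag{24}$$

Using cut-off functions independent of $M$, join these maps to a smooth approximation of $f$. This gives a smooth map $G$ of the plane that is as close to $f$ on $W$ as we please. If $f$ is smooth we use $f$ itself, and then $G\to f$ in $C^1$ on bounded sets as $M\to1$.

Near infinity $G=Mz+G_\infty+O(1/z)$ for a constant $G_\infty$. The Cauchy–Pompeiu formula therefore gives

$$G(z)=Mz+G_\infty+\int\frac{\sigma(\xi)}{z-\xi}\,d^2\xi,\qquad\sigma=\frac1\pi\frac{\partial G}{\partial\bar z}, \tag{25}$$

where $\sigma$ is smooth and has compact support in $W$.

*Replacing the integral by poles*

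Tile the plane with squares of side $h=2^{-n}$, centred on the points $z_k$ of the lattice $h\mathbb Z^2$. In what follows $G$ is fixed and $h\to0$. Constants hidden in $O(\cdot)$ may depend on $G$, but $C$, $C_0$ and $C_1$ are absolute. Put

$$R(z)=Mz+G_\infty+\sum_k\frac{p_k}{z-z_k},\qquad p_k=h^2\sigma(z_k). \tag{26}$$

For $z$ in a fixed neighbourhood of the $O_j$, the integrand in (25) is smooth and compactly supported, with derivatives bounded uniformly in $z$. By Poisson summation $R-G$ then vanishes faster than any power of $h$.

For $j\ge1$ we want (16) to hold with $g=f\circ\chi_j$ and $r=R\circ\chi_j$. This requires $r-g(\zeta/M)$ to vanish at each zero of $\zeta^2g'(\zeta/M)^2$ in the closed disc, to the order of that zero. Altogether these are $n_0$ linear conditions, with $n_0$ independent of $h$.

Choose $n_0$ distinct fixed points $\xi_i$ of $W$ with dyadic coordinates, so that they are lattice points for small $h$. Combinations of the $1/(z-\xi_i)$ are exactly the polynomials of degree less than $n_0$ divided by $\prod_i(z-\xi_i)$. By Hermite interpolation we can therefore meet all the conditions by changing these $n_0$ residues by $O(h^3)$. We do so and keep the names $R$ and $p_k$. Now (16) holds, and $e\to0$ uniformly by the maximum principle on a slightly larger disc.

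For $j=0$ take $g=1/\chi_0$ and $r=1/(R\circ\chi_0)$. Here $g'$ has no zeros, and

$$\frac1R-\frac1G=\frac{G-R}{RG}$$

tends uniformly to zero near $O_0$ and has at least a double zero at infinity. So (16) holds without any adjustment.

For small $h$ we may therefore insert a shell (20) in every $O_j$. The resulting map equals $f$ on each $\chi_j(|\zeta|\le a)$.

*Replacing the poles by rods*

In a square $k$ that meets $W$, write

$$R(z)=G(z_k)+\frac{p_k}{z-z_k}+E_k(z). \tag{27}$$

To bound $E_k$ we compare (25) with (26) square by square. There are four contributions.

- The difference $G(z)-G(z_k)$ is at most $h\|DG(z_k)\|+O(h^2)$.
- The adjusted residues contribute $O(h^2)$.
- The integrals over square $k$ and its eight neighbours, together with the eight neighbouring poles, contribute at most $Ch|\sigma(z_k)|+O(h^2)$.
- For any other square $l$, the error of the midpoint rule is at most $Ch^4$ times the second derivatives of the integrand. Since $\sigma$ is smooth and distances are bounded, this is at most
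$$\frac{Ch^4|\sigma(z_k)|}{|z_k-z_l|^3}+O\!\left(\frac{h^4}{|z_k-z_l|^2}\right).$$
The sum over the squares meeting the support of $\sigma$ is at most $Ch|\sigma(z_k)|+O(h^2\ln(1/h))$.

Put $\ell_k=\|DG(z_k)\|+\sqrt h$ and note that $|\sigma|\le\|DG\|/\pi$. For small $h$ we obtain

$$|E_k|\le C_0h\ell_k,\qquad|p_k|\le h^2\ell_k, \tag{28}$$

with $C_0\ge1$. Choose

$$\rho_k=C_1h\ell_k,\qquad C_1=100\,C_0. \tag{29}$$

If $p_k\ne0$, set $z=z_k+p_kt/\rho_k$. By (28) the disc $|t|\le3$ lies well inside the square, and

$$\tau\equiv\frac{\rho_k}{R-G(z_k)}=\frac{t}{1+tE_k/\rho_k},\qquad|E_k/\rho_k|\le0.01. \tag{30}$$

In the part of the square where $|t|\ge2$ we have $|\tau|>1$. On $|t|\le3$ we have $|\tau-t|<0.1$, so Cauchy's estimate gives $|d\tau/dt-1|<0.1$ on $|t|\le2$. Hence $\tau$ is one-to-one on $|t|\le 2$, and by Rouché's theorem it covers the closed unit disc.

The set $|\tau|<1$ in the square is thus a single, nearly circular rod with an analytic surface. We fill it and apply (14), which here reads $U=G(z_k)+\rho_k\bar\tau$. The rod is mapped one-to-one onto the disc of radius $\rho_k$ about $G(z_k)$. Whether or not the square contains a rod, we now have

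$$|U-G(z_k)|\le\rho_k=O(h) \tag{31}$$

throughout its intersection with $W$. For small $h$ the rods lie in $W$, and so do not meet the shells.

The lens is complete. It consists of $m+1$ shells and finitely many rods, with $U=R$ in the vacuum between them.

As $h\to0$, the map $U$ tends uniformly to $G$ in $W$. On $\chi_j(a\le|\zeta|\le1)$ it tends uniformly to $f\circ\chi_j(A(\zeta)/M)$, and elsewhere it equals $f$. Since $A(\zeta)/M\to\zeta$ as $M\to1$, we obtain (22) by choosing first $M$ and $G$, and then $h$.

*Counting the sheets*

Now let $f$ be a diffeomorphism. We have $U=f$ on the sets $\chi_j(|\zeta|<a)$, which were chosen before $\eta$. The rest of the plane is compact, and its image under $f$ is at a positive distance from all the $f(K_j)$. If $\eta$ is less than this distance, the interiors of the $K_j$ form a clear set.

Take $M$ so close to 1 that, on a closed disc containing $\bar W$ in its interior, $G$ is a smooth embedding with distortion at most $2\Lambda$. Suppose that a point of the image plane is covered by rod $k$, and put $J=DG(z_k)$.

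If the point is also covered by rod $l$, then $|G(z_l)-G(z_k)|\le\rho_k+\rho_l$. This forces $z_l-z_k=O(h)$, and so both $\ell_k$ and $\ell_l$ equal $\|J\|(1+o(1))$, uniformly. For small $h$ the whole of square $l$ therefore lies in the ellipse

$$|J(z-z_k)|\le3C_1h\|J\|. \tag{32}$$

The area of this ellipse is $9\pi C_1^2h^2\|J\|^2/\det J$, so it holds at most $18\pi C_1^2\Lambda$ squares.

By (21), shell $j$ is mapped one-to-one into $f(O_j)$, and these sets are disjoint. The shells thus add at most one sheet, and $N\le18\pi C_1^2\Lambda+1$. This proves (23).

Combining (23) with (9), for any objects and sources in the chambers and the exterior,

$$\|\nabla(\phi_\delta-v\circ f)\|_{K_0\cup\dots\cup K_m}\le\frac{C\Lambda\delta}{\varepsilon_{\min}^2}\|\mathbf P\|. \tag{33}$$

This is statement (iii). The potential $v\circ f$ is the one that transformation optics would produce by filling the gap with a graded anisotropic medium, with principal permittivities between $1/\Lambda$ and $\Lambda$. Our finite structure reproduces it with no error other than that due to absorption.

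## 5. Some of the Lenses

*example 1: a real image at any distance*

Let the $F_j$ be any non-constant holomorphic maps defined near the chambers. They need not be one-to-one, and their images may overlap or lie far from the housing. Let $Z$ be any bounded connected open set containing $\bar\Omega$ and all the $F_j(K_j)$.

Draw two nested Jordan curves closely around each chamber. The image of the inner curve under $F_j$ is contractible in $Z$, and so is the outer curve. The two are therefore homotopic in $Z$. Define $f$ to be $F_j$ inside the inner curve, the homotopy between the curves, and $z$ elsewhere. Then $f(\bar\Omega)\subset Z$.

For small $\eta$ the lens given by (22) has $U(\bar\Omega)\subset Z$, so everything outside $\bar Z$ is clear. By (11) the field there converges, as a power of $\delta$, to that of the sources moved to their image positions in empty space.

We may take $Z$ to be a thin neighbourhood of the housing, the image regions, and paths joining them. A small lens can therefore project a remote image at any magnification, and can be designed so that the field converges to within any chosen distance of the image regions, except along these paths.

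*example 2: one rod and a few shells*

The array of rods was needed to keep $U$ close to $f$. If the observer is distant we can do without it.

Choose a point $z_*$ in $W$. The function $G-Mz$ is holomorphic near the $O_j$, whose complement on the sphere is connected. By Runge's theorem it is a uniform limit, on a neighbourhood of the $O_j$, of polynomials in $1/(z-z_*)$. Adding a small polynomial of degree less than $n_0$ in the same variable enforces (16). The shells are inserted as before. There is now at most one pole, which we remove by (14) with a large $\rho$. The lens has at most $m+2$ pieces, and applying (11) outside a large circle completes the proof of statement (i).

For the map $\lambda z$, with any complex $\lambda\ne0$, the design can be written down. Choose $M>1$ with $M^2\neq\lambda$, and put

$$R(z)=z\,\frac{\lambda/M+Mz}{1+z},\qquad\kappa_0=\lim_{k\to\infty}M^k(R/\lambda)^k,\qquad\kappa_\infty=\lim_{k\to\infty}M^{-k}R^k. \tag{34}$$

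Here powers of maps denote iterates. The argument leading to (19) shows that the limits exist and are conformal near $0$ and $\infty$ respectively. For small $b$ the three pieces are

$$\begin{aligned}b/\sqrt M<|\kappa_0|&<b&&\text{near }0,\\ |R|&>1/b&&\text{near }-1,\\ 1/b<|\kappa_\infty|&<\sqrt M/b&&\text{near }\infty.\end{aligned} \tag{35}$$

By (21), $U=\lambda z$ in the core and $U=z$ outside. This lens rotates the image through any angle, and enlarges or reduces it by any factor, without distortion.

*example 3: a solid rod*

If a little distortion is acceptable the shells can be omitted too, leaving the source in the open. Let $F$ be holomorphic near a closed Jordan domain $K$, let $z_*$ lie outside $K$, and draw a circle around both. Runge's theorem gives a function $R$, equal to $z$ plus a polynomial in $1/(z-z_*)$, with $|R-F|<\eta$ on $K$ and $|R-z|<\eta$ outside the circle.

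Remove the pole by (14). As $\rho$ grows the rod becomes arbitrarily small and arbitrarily close to circular. By (11) the distant field tends to $v\circ R$, where $v$ is the potential of the sources moved from $z$ to $R(z)$. Hence one solid rod can approximate any holomorphic imaging map.

*example 4: ellipses and other shapes*

Suppose that the $F_j$ are one-to-one near the chambers, with disjoint images inside $\Omega$. Two smooth orientation preserving embeddings of finitely many disjoint closed discs in a connected plane domain differ by a diffeomorphism of compact support [18]. Hence the $F_j$ extend to a diffeomorphism $f$, and (33) applies.

For instance, the contents of an elliptical chamber in an elliptical housing can be magnified without distortion by any factor that keeps the image inside the housing. The difficulty met in [2] belongs to the single confocal shell and disappears when more pieces are allowed. Likewise the objects in two congruent chambers can be made to appear to change places.

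*example 5: a cloak*

Take the chamber $|z|\le1$, the housing $|z|<2$, and $F=\lambda z$ with $\lambda$ small and positive. This is the regularised cloaking transformation of [19]. It has a radial extension with $\Lambda=O(\ln(1/\lambda))$.

In a uniform applied field the image object has area $O(\lambda^2)$, and the energy estimate gives a scattered field of norm $O(\lambda)$. The induced polarisation therefore has integrated magnitude $O(\lambda^2)$, and this is the order of the field scattered outside the housing. Since $U(L)\subset\Omega$, the first inequality of (9) adds an error $O(N\delta)=O(\Lambda\delta)$.

Designing the lens with $\lambda=\sqrt\delta$ reduces the scattered field to

$$O\big(\delta\ln(1/\delta)\big), \tag{36}$$

where the constant depends only on the bounds for the permittivity of the object.

## 6. Limits on Using the Lenses

*No other maps are possible*

Consider any reflectionless lens, without assuming that it has a fold map. Let $X_\delta$ and $Y_\delta$ be its potentials when the applied potentials are $x$ and $y$. On a large circle we have $X_\delta=x+O(\delta)$ after fixing a constant, and the same for the derivatives. Green's formula inside the circle gives

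$$\int\varepsilon_\delta|\nabla X_\delta|^2=\oint\bar X_\delta\,\partial_rX_\delta=\text{area}+O(\delta). \tag{37}$$

The imaginary part bounds the energy in $L$, and the real part then bounds it in the vacuum.

Any weak limit $X$ is a lossless potential equal to $x$ at large distances. We saw in section 2 that lossless potentials are even across every surface, so they are determined by their values in any one region. Hence $X$ is unique, real, and non-constant in every region. The same is true of the limit $Y$.

Now use Keller's duality [20]. Define $\tilde X$ by $\nabla\tilde X=\varepsilon_0\nabla^\perp X$. Since $\varepsilon_0^2=1$, it is again a lossless potential, and it equals $y$ at large distances up to a constant. So $\nabla\tilde X=\nabla Y$, and $X+iY$ is holomorphic and non-constant in every vacuum region.

By reciprocity, the total dipole moment of a source $\mathbf P$ and the polarisation that it induces has components $\int\mathbf P\cdot\nabla X_\delta$ and $\int\mathbf P\cdot\nabla Y_\delta$. For charges $\pm1$ spread over small discs about points $z_1,z_2$ of a chamber, this tends to

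$$(X+iY)(z_1)-(X+iY)(z_2). \tag{38}$$

If the charges appear to be at $F(z_1)$ and $F(z_2)$, the moment must also tend to $F(z_1)-F(z_2)$. Thus $F$ equals $X+iY$ up to a constant, which proves statement (ii). In particular no reflectionless lens can form a mirror image, or stretch an image in one direction only.

*The effect of absorption cannot be reduced*

Take again the chamber $|z|\le1$ and housing $|z|<2$, with no objects, but now let

$$F(z)=2e^{-s}z, \tag{39}$$

where $s>0$ is small, so that the image nearly fills the housing. There is a radial extension $f$ with $s/2\le d\ln|f|/d\ln|z|\le1$, and hence with $\Lambda=2/s$. Let $\mathcal E$ be the supremum of the left side of (33) over unit sources. Our lens has $\mathcal E\le C\delta/s$. We shall show that *every* measurable arrangement of the material (1) in the gap has

$$\mathcal E\ge c'\min(1,\delta/s), \tag{40}$$

where $c'$ denotes a positive absolute constant.

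We may suppose that $\mathcal E\le1/4e$. Use polar coordinates and put $\nu=\lfloor1/s\rfloor$. For $1\le n\le\nu$ let $\mathbf P_n$ be the normalised gradient of $r^{-n}\cos n\theta$ in $r>2$. Let $\mathbf Q_n$ be the normalised gradient of $r^n\cos n\theta$ in $r<1$. These sources are orthonormal. Call their potentials $u_n$ and $w_n$.

The transmission matrix $T_{ln}=\int\mathbf Q_l\cdot\nabla u_n$ would, for perfect imaging, be diagonal with entries $\tfrac12e^{-ns}\ge1/2e$. The actual matrix differs from this by at most $\mathcal E$ in operator norm, so all its singular values are at least $1/4e$.

Next put $u=\bar u_n$ in (2). The right side is within $\mathcal E$ of its ideal value, $\tfrac12$. The imaginary part gives $\delta\|\nabla u_n\|_L^2\le\mathcal E$, and the real part then gives

$$\|\nabla u_n\|^2\le1+2\mathcal E/\delta. \tag{41}$$

The same holds for $w_n$.

Finally, Green's formula shows that on almost every circle $1<r<2$,

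$$T_{ln}=\oint\varepsilon_\delta\,(w_l\,\partial_ru_n-u_n\,\partial_rw_l)\,r\,d\theta. \tag{42}$$

Split the undifferentiated factors into their Fourier components of order less than $p=\lfloor\nu/8\rfloor$, and the remainder. The first part contributes a matrix of rank less than $4p\le\nu/2$. Hence the matrix contributed by the remainder has at least $\nu/2$ singular values not less than $1/4e$, and its trace norm is at least $\nu/8e$.

On the other hand, the remainder of each function has norm at most $1/p$ times that of its $\theta$ derivative. The trace norm of a product is at most the product of the Hilbert–Schmidt norms, so

$$\frac{\nu}{8e}\le\frac Cp\sum_{n=1}^\nu\oint\big(|\nabla u_n|^2+|\nabla w_n|^2\big)\,r\,d\theta. \tag{43}$$

Integrating over $r$ and using (41) gives $1+2\mathcal E/\delta\ge c'\nu$. For small $s$ this is (40), and statement (iv) follows.

## 7. Conclusions

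In the two dimensional near field limit, finitely many smooth pieces of a material with $\varepsilon=-1$ can realise every non-constant holomorphic imaging map without reflection, and no other map. The chambers, the housing and the maps can all be chosen independently. Rods supply the poles of a rational approximation, and one shell for each chamber and one for the housing make the result exact. When the maps extend to a deformation of the housing, the lens replaces the corresponding anisotropic transformation medium, with an error of the optimal order $\Lambda\delta$. The same results hold for magnetic poles and $\mu=-1$.

Some restrictions should be kept in mind. For images projected outside the housing we have treated prescribed sources only, since polarisable objects can interact with anomalous resonances [8]. The exponent $\alpha$ in that case depends on the design and may be very small. We have not optimised the constant $C$, and we have not studied retardation or tolerance to errors of shape, all of which would matter in a practical device.
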